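\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\VV}{\mathfrak{V}}
\newcommand{\Leib}{\mathfrak{Leib}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}

\title[The largest components of varieties of algebras]
{The dimension and the largest components of the varieties of Leibniz algebras and of other 2-varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Let $\VV$ be a variety of complex algebras in which the square of an ideal is an ideal and which contains all two-step nilpotent algebras. For all large $n$ we find the exact dimension of the variety of $n$-dimensional algebras in $\VV$ and describe its largest irreducible components. Put $d=\lfloor(2n+1)/3\rfloor$. The dimension is $d(d+1)(n-d)$ for Leibniz, associative, alternative, assosymmetric and bicommutative algebras, and the largest components are nilpotent. For Novikov algebras it is $d(d+1)(n-d)+d$, and the largest component is not nilpotent. For Leibniz algebras we also list all components of codimension up to $\frac89n^2-O(n)$.

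\smallskip
\noindent{\bf Keywords:} Leibniz algebra, Novikov algebra, 2-variety, geometric classification, irreducible component, Grunewald--O'Halloran conjecture.

\smallskip
\noindent{\it 2020 MSC}: 17A30, 17A32, 14D06, 14L30.

\section{Introduction}

The $n$-dimensional algebras satisfying given identities form an affine variety, and the geometric classification asks for its irreducible components and their dimensions. It has been carried out for many kinds of algebras in small dimensions; see the survey \cite{KKP}. For Leibniz algebras, which are defined by the identity
$$(ab)c=(ac)b+a(bc),$$
Ismailov, Kaygorodov and Volkov \cite{IKV} found the $16$ components in dimension four. They showed that each component contains a non-nilpotent algebra, although one nilpotent algebra is not a degeneration of any other algebra. Such results start from a list of isomorphism classes, and no such list is available in large dimension.

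For large $n$ the known results are mostly asymptotic. Building on the enumeration of $p$-groups by Higman \cite{H} and Sims \cite{S}, Neretin \cite{N} proved that $n$-dimensional associative algebras depend on $\frac4{27}n^3+O(n^{8/3})$ parameters. For Lie and commutative algebras he obtained the constant $\frac2{27}$; see also Poonen \cite{P}. In the parallel problem of counting finite rings, the error term has been lowered to $O(n^{5/2})$ \cite{BM}. The lower bounds come from two-step nilpotent algebras, whose varieties were described in \cite{Sh,IKP}. These error terms exceed the dimension of $GL_n$, so the estimates do not identify the largest component.

In this paper we obtain an exact answer, by one argument, for every 2-variety containing the two-step nilpotent algebras. The dimension is
$$d(d+1)(n-d)+\tau(d),\qquad d=\lfloor(2n+1)/3\rfloor,$$
where $\tau(d)$ is $0$, $d$, $d+1$ or $2d$ and can be read off from the identities (Theorem \ref{main}). The largest components consist of nilpotent algebras if and only if $\tau=0$. For Leibniz algebras we show that all components near the top belong to four explicit series, and we compute the exact dimension of the set of non-nilpotent algebras (Theorem \ref{leib}). This set has codimension $\frac49n^2+O(n)$. So the failure of the Grunewald--O'Halloran property, exhibited in \cite{IKV} for a single algebra, is typical in large dimension.

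Our results hold for $n\ge n_0$, where $n_0$ is a large absolute constant. Some such restriction is needed: the family $\mathfrak L_{23}^{a,b}$ of \cite{IKV} has dimension $15$, while the formula gives $12$ for $n=4$. Varieties of commutative or anticommutative algebras are not covered. We also do not decide whether a nilpotent Leibniz algebra of dimension greater than one can be rigid.

\section{Definitions and notation}

All spaces are complex and finite dimensional. For an element $a$ of an algebra $A$ put $L_ab=ab$ and $R_ab=ba$. For subspaces $U,W\subset A$ we write $UW$ for the span of the products and put $U^2=UU$. We set $\Ann A=\{a\mid aA=Aa=0\}$. The {\it defect} of $A$ is
$$\df A=\dim A^2/(A^2\cap\Ann A).$$
An algebra of defect $0$ is called {\it two-step nilpotent}.

Throughout, $\VV$ is a class of algebras defined by polynomial identities and satisfying two conditions.
\begin{enumerate}
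\item[(C1)] There are identities of $\VV$ expressing each of $(ab)c$ and $c(ab)$ as a linear combination of the eight monomials $S_aT_bc$ and $S_bT_ac$, where $S,T\in\{L,R\}$.
\item[(C2)] $\VV$ contains all two-step nilpotent algebras.
\end{enumerate}
Condition (C1) says that $\VV$ is a {\it 2-variety} in the sense of Zwier \cite{Z}, that is, squares of ideals are ideals (see \cite{GV}). We use it only in the form stated. Examples are given in Table 1. The affine variety of multiplications on $\CC^n$ belonging to $\VV$ is denoted by $\VV_n$, and by $\Leib_n$ in the Leibniz case.

Put $\varphi_n(d)=d(d+1)(n-d)$ and $f(n)=\max_{0\le d\le n}\varphi_n(d)$. Since
\begin{equation}\label{step}
\varphi_n(d+1)-\varphi_n(d)=(d+1)(2n-3d-2),
\end{equation}
the maximum is attained at $d_n=\lfloor(2n+1)/3\rfloor$, at $d_n-1$ if $n\equiv1\pmod 3$, and nowhere else. We have
\begin{equation}\label{growth}
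f(n)=\tfrac4{27}n^3+O(n^2),\qquad f(n)-f(n-1)=\tfrac49n^2+O(n).
\end{equation}
All implied constants in the paper are absolute, and $n$ is always assumed to be large enough.

Let $C$ and $K$ be spaces. A {\it twist} on $C$ is a quadruple $\sigma=(l,r,l',r')$ of linear forms on $C$ such that $l'$ and $r'$ lie in the span of $l$ and $r$. For a bilinear map $\mu\colon C\times C\to K$, let $A(\sigma,\mu)$ be the space $C\oplus K$ with the multiplication
$$ab=r(b)a+l(a)b+\mu(a,b),\qquad aw=l'(a)w,\qquad wa=r'(a)w,\qquad ww'=0,$$
where $a,b\in C$ and $w,w'\in K$. The twist is {\it admissible} if $A(\sigma,\mu)\in\VV$ for all $K$ and $\mu$. The zero twist gives the two-step nilpotent algebras, so it is admissible by (C2).

For $d\ge4$, let $\tau(d)$ be the dimension of the set of admissible twists on $\CC^d$. Let $\cX_d\subset\VV_n$ be the closure of the set of algebras isomorphic to some $A(\sigma,\mu)$ with $\sigma$ admissible and $\dim C=d$.

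\section{Methods}

To bound the dimension of a set of algebras, we attach to each algebra some data (vectors, subspaces, selected products) from which its multiplication can be recovered. We choose the data one after another and add up the numbers of parameters. All the conditions involved are constructible, so this is justified by the theorem on dimensions of fibres. Discrete choices lead only to finite unions. A subspace of dimension or codimension $k$ in $\CC^n$ costs at most $kn$ parameters.

The first lemma gives a precise bound when the defect is small. It does not require nilpotency.

\begin{Lem}\label{defect}
Let $0\le u\le n/100$. The algebras $A\in\VV_n$ with $u\le\df A\le n/100$ form a set of dimension at most $f(n-u)+12u^2n$.
\end{Lem}

\begin{proof}
By \eqref{growth}, the bound decreases with $u$ in this range: at each step its first term drops by at least $0.43n^2$, and its second term grows by at most $0.24n^2+12n$. So it suffices to treat $\df A=u$. Put $W=A^2$, $K=W\cap\Ann A$, $z=\dim K$ and $d=n-u-z$. The flag $K\subset W$ costs at most $dz+un$ parameters.

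We first specify the multiplication modulo $K$. The forms $w\mapsto\zeta(T_cw)$ on $W$, where $\zeta\in W^*$, $c\in A$ and $T\in\{L,R\}$, have common kernel $K$. Choose among them a basis $q_1,\dots,q_u$ of $(W/K)^*$. If $q_i$ comes from $\zeta$, then the subspace
$$E_i=\{a\in A\mid \zeta(aW)=\zeta(Wa)=0\}$$
has codimension at most $2u$. By (C1), the element $T_c(ab)$ lies in $aW+Wa+bW+Wb$. Hence $q_i(ab)=0$ for $a,b\in E_i$. The subspace $E_i$ costs at most $2un$ parameters, and a bilinear form vanishing on $E_i\times E_i$ costs at most $4un$. Including the choice of the $q_i$, the multiplication modulo $K$ costs at most $u^2+6u^2n$ parameters.

Two multiplications with the same data differ by a bilinear map $\psi\colon A/K\times A/K\to K$. Subtract the identities (C1) for these multiplications. We find that $\psi(ab,c)$ and $\psi(c,ab)$ are determined linearly by the values of $\psi$ on pairs with one entry equal to $a$ or $b$ and the other in $W/K$. The space $W/K$ is spanned by $u$ products. So $4u^2$ values determine $\psi$ whenever one argument lies in $W/K$, and $\psi$ costs at most $(d^2+4u^2)z$ parameters. The total is at most $d(d+1)z+12u^2n$.
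\end{proof}

From now on $m=2\lceil n^{2/3}\rceil$, and $p=p(A)$ is the largest value of $\dim U^2$ over the $m$-dimensional subspaces $U\subset A$. This value is attained on a dense open subset of the Grassmannian. The division into blocks in the next lemma is an idea of Sims \cite{S}.

\begin{Lem}\label{blocks}
Let $\dim U=m$ and $\dim U^2=p$, and let $v_1,\dots,v_{n-p}$ be a basis of a complement of $U^2$. With $O(n^{8/3})$ parameters one can specify $U$, the vectors $v_i$, all products with a factor in $U+U^2$, and, for each pair $i,j$, a $p$-dimensional subspace containing $v_iv_j$.
\end{Lem}

\begin{proof}
The products with a factor in $U$ cost at most $2mn^2$ parameters. By (C1) they determine the products with a factor in $U^2$. Divide the $v_i$ into $O(n^{1/3})$ blocks of size at most $m/2$. The square of the span of two blocks lies in a $p$-dimensional subspace. There are $O(n^{2/3})$ such subspaces to choose, and each costs at most $n^2$ parameters.
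\end{proof}

The proof of the next lemma uses an observation of Flanders \cite{F}. The resulting inequality between ranks of slices of a tensor also appears in \cite{BCLSZ}.

\begin{Lem}\label{span}
Let $A$ be any algebra, and let $k$ be an integer with $n^{2/3}\le k\le\dim A\le n$. Then some $k$-dimensional subspace $U$ satisfies $\dim(UA+AU)\ge\dim A^2-2n^{2/3}$.
\end{Lem}

\begin{proof}
Let $h(j)$ be the largest value of $\dim(YA+AY)$ for $\dim Y=j$. For some $j<k$ we have $h(j+1)-h(j)\le n^{1/3}$. Take $B=YA+AY$ with $\dim Y=j$ and $\dim B=h(j)$. Then all the maps $L_y,R_y\colon A\to A/B$ have rank at most $n^{1/3}$.

Choose $y$ for which $L_y\colon A\to A/B$ has maximal rank, and let $E$ be its kernel. For every $y'$ we have $y'E\subset B+yA$, since otherwise $L_{y+ty'}$ would have greater rank for small $t\ne0$. If $e_1,\dots,e_s$ is a basis of a complement of $E$, then $s\le n^{1/3}$ and $A^2=B+yA+\sum_iAe_i$. Thus $\dim A^2\le h(k)+n^{1/3}+n^{2/3}$.
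\end{proof}

Finally, we explain how to find the admissible twists. The class $\VV$ is defined by multilinear identities. Let $F$ be one of them, of degree $k$, and let $a_1,\dots,a_k\in C$. Induction on monomials shows that in $A(\sigma,\mu)$
\begin{equation}\label{expand}
F(a_1,\dots,a_k)=\sum_i c_i\,a_i+\sum_{i\ne j}c_{ij}\,\mu(a_i,a_j).
\end{equation}
If $a_i$ is replaced by $w\in K$, the value is $c_i'w$. If two arguments lie in $K$, the value is $0$. Here $c_i$ and $c_i'$ are multilinear functions of the vectors $\sigma(a_h)\in\CC^4$ with $h\ne i$, and $c_{ij}$ is a multilinear function of those with $h\ne i,j$. These functions depend only on $F$.

\begin{Lem}\label{twist}
Let $\sigma$ be a twist on a space $C$ of dimension $d\ge4$, and put $C_0=\ker l\cap\ker r$. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\sigma$ is admissible;
\item[(b)] $A(\sigma,\mu)\in\VV$ for some $\mu$ such that the maps $\mu(a,b)$ and $\mu(b,a)$ on $C_0\times C_0$ are linearly independent;
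\item[(c)] for all multilinear identities of $\VV$, the functions $c_i,c_i',c_{ij}$ vanish on $\sigma(C)$.
\end{enumerate}
Moreover, $\tau$ is one of the four functions $0$, $d$, $d+1$, $2d$. If $d>n/2$ and $(d-2)^2\ge n-d\ge1$, then $\dim\cX_d=\varphi_n(d)+\tau(d)$.
\end{Lem}

\begin{proof}
Clearly (c) implies (a). Since $\dim C_0\ge2$, the choice $\mu(a,b)=a\otimes b$ shows that (a) implies (b). Assume (b). Then $K\ne0$, so $c_i'=0$. If $0\ne a_i\in C_0$, the first sum in \eqref{expand} reduces to $c_ia_i$, so $c_i=0$. If $a_i,a_j\in C_0$, the second sum reduces to $c_{ij}\mu(a_i,a_j)+c_{ji}\mu(a_j,a_i)$, so $c_{ij}=0$. This proves (c).

Apply (c) to the coefficient of $\mu(a,b)$ in the identities (C1). It shows that for an admissible twist $r'$ and $l'$ are fixed linear combinations of $l$ and $r$. By (c), admissibility is then a closed condition on $(l,r)$. It depends only on the image of $(l,r)\colon C\to\CC^2$ and is inherited by smaller images. If the image $\CC^2$ is allowed, then $\tau(d)=2d$. Otherwise the allowed lines form a closed subset of $\mathbb P^1$. According as this subset is empty, finite and nonempty, or all of $\mathbb P^1$, we get $\tau(d)=0$, $d$ or $d+1$.

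Replacing $C$ by another complement of $K$ changes only $\mu$. So the algebras defining $\cX_d$ are parametrized by $K$, $\sigma$ and $\mu$, which gives $d(n-d)+\tau(d)+d^2(n-d)$ parameters. For general $\mu$ the algebra determines these data. Indeed, extend $l$ and $r$ by zero on $K$. Then $l(a)$ and $r(a)$ are the eigenvalues of $L_a$ and $R_a$ of multiplicity greater than $n/2$, and $K=(\ker l\cap\ker r)^2$.
\end{proof}

\section{Main theorem}

\begin{Th}\label{main}
There is an absolute constant $n_0$ such that the following holds for every $\VV$ satisfying {\rm(C1)} and {\rm(C2)} and every $n\ge n_0$.
\begin{enumerate}
\item[(a)] $\dim\VV_n=d(d+1)(n-d)+\tau(d)$, where $d=d_n=\lfloor(2n+1)/3\rfloor$.
\item[(b)] Every irreducible component of $\VV_n$ of dimension greater than $f(n)-n^2/5$ is a component of one of the sets $\cX_d$.
\item[(c)] If $\tau=0$, the components of maximal dimension are $\cX_{d_n}$ and, when $n\equiv1\pmod3$, also $\cX_{d_n-1}$. They consist of two-step nilpotent algebras. If $\tau\ne0$, the general algebra in every component of maximal dimension is not nilpotent.
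\end{enumerate}
\end{Th}

\begin{Cor}\label{examples}
Let $n\ge n_0$. The varieties of $n$-dimensional Leibniz, associative, alternative, assosymmetric and bicommutative algebras have dimension $f(n)$. The variety of $n$-dimensional Novikov algebras has dimension $f(n)+d_n$.
\end{Cor}

For Leibniz algebras we can go further. Table 2 defines four series of irreducible closed sets.

\begin{Th}\label{leib}
For $n\ge n_0$, the irreducible components of $\Leib_n$ of dimension greater than $f(n-2)+48n$ are exactly those of the sets $\cX_d$, $\cT_d$, $\cY_d$, $\cY_d'$ whose dimension is greater than this number. In particular, the non-nilpotent algebras in $\Leib_n$ form a set of dimension
$$f(n-1)+\lfloor(2n-1)/3\rfloor+2n-2.$$
\end{Th}

The multiplication tables of these series already occur in \cite{IKV}. The algebras denoted there by $\mathfrak N_3^a$, $\mathfrak L^n_{11}$, $\mathfrak L_{18}^a$ and $\mathfrak L_{15}^a$ are of types $\cX$, $\cT$, $\cY$ and $\cY'$ respectively.

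\subsection{Algebras in large families.}
Put $\eta=10^{-4}$. We first show that, outside a much smaller set, all multiplication operators are scalar up to an operator of rank about $n/3$.

\begin{Prop}\label{large}
There is a set $\cN_n\subset\VV_n$ of dimension at most $(\frac4{27}-10^{-9})n^3$ such that every $A\in\VV_n\setminus\cN_n$ has the following properties.
\begin{enumerate}
\item[(i)] $|p-n/3|\le\eta n$.
\item[(ii)] There are linear forms $l,r$ on $A$ such that $\ker l\cap\ker r$ is an ideal and the following holds. For every $m$-dimensional subspace $U$ there is a subspace $Q\supset U^2$, with $\dim Q\le p+2\eta n$, that contains the images of $L_y-l(y)$ and $R_y-r(y)$ for all $y\in U$.
\item[(iii)] If $l=r=0$, then $p\le\dim A^2\le p+3\eta n$ and $\df A\le n/100$.
\end{enumerate}
\end{Prop}

\begin{proof}
(i) By Lemma \ref{blocks}, the algebras with a given $p$ form a set of dimension at most $p(n-p)^2+O(n^{8/3})$. Since
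$$\tfrac4{27}-x(1-x)^2=\big(x-\tfrac13\big)^2\big(\tfrac43-x\big),$$
we may put the algebras violating (i) into $\cN_n$.

(ii) Let $\dim U=m$ and $\dim U^2=p$. Consider sequences $a_1,b_1,\dots,a_k,b_k$ that are linearly independent modulo $U^2$ and in which each $b_i$ equals $a_iy_i$ or $y_ia_i$ for some $y_i\in U$.

Suppose that for some $U$ there is such a sequence with $k=\lceil\eta n\rceil$. Include it in the basis of Lemma \ref{blocks}. Specify the $y_i$ and all products of basis vectors except the products $b_ib_j$. These data determine $L_{a_i}$ and $R_{a_i}$, and hence $L_{b_i}$ and $R_{b_i}$ by (C1). So these algebras form a set of dimension at most $p(n-p)^2-pk^2+O(n^{8/3})$. Since $p\ge n/4$, we may put them into $\cN_n$.

For the remaining algebras, take a maximal sequence and let $Q$ be the sum of its span and $U^2$. Then $\dim Q\le q=\lfloor p+2\eta n\rfloor$, and by maximality
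\begin{equation}\label{wedge}
U^2\subset Q,\qquad a\wedge ay=a\wedge ya=0\ \text{ in }\Lambda^2(A/Q)\quad\text{for all }a\in A,\ y\in U.
\end{equation}
Enlarge $Q$ to dimension $q$. Condition \eqref{wedge} is closed in the pair $(U,Q)$, and Grassmannians are projective. So a suitable $Q$ exists for every $m$-dimensional $U$.

Let $D=L_y$ or $R_y$, where $y\in U$. Polarizing \eqref{wedge}, we get $a\wedge Da'=0$ for all $a\in A$ and $a'\in Q$. Hence $DQ\subset Q$. Every nonzero vector of $A/Q$ is an eigenvector of $D$, so $D$ acts on $A/Q$ by a scalar. Since $q<n/2$, this is the only scalar $\lambda$ with $\operatorname{rank}(D-\lambda)<n/2$. Thus it does not depend on $U$ and $Q$, and we denote it by $l(y)$ or $r(y)$.

Any two elements $a,b$ lie in a common $U$, so $l$ and $r$ are linear. By (C1), the operators $L_{ab}$ and $R_{ab}$ also act by scalars on the corresponding quotient $A/Q$. These scalars are $l(ab)$ and $r(ab)$ by uniqueness, and they vanish if $a$ or $b$ lies in $\ker l\cap\ker r$. So this subspace is an ideal.

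(iii) If $l=r=0$, then $UA+AU\subset Q$. By Lemma \ref{span}, the space $W=A^2$ has dimension $b\le p+3\eta n$. Put $d=n-b$ and $k=\lceil n/100\rceil$, and suppose that $\df A\ge k$. Take the data of Lemma \ref{blocks}. With at most $6\eta n^3$ further parameters we can specify all products with a factor in $W$.

Adding vectors one at a time, we find a subspace $Y$ with $\dim Y\le k$ such that
$$K_Y=\{w\in W\mid wY=Yw=0\}$$
has codimension at least $k$ in $W$. Choose a basis $e_1,\dots,e_d$ of a complement of $W$ with $Y\subset W+\langle e_1,\dots,e_k\rangle$. Specify the products $e_ie_j$ with $\min(i,j)\le k$, at a cost of $b$ parameters each. Now $L_y$ and $R_y$ are known for all $y\in Y$.

For the other pairs $i,j$, condition (C1) expresses $(e_ie_j)y$ and $y(e_ie_j)$ through the vectors $S_{e_i}T_{e_j}y$ and $S_{e_j}T_{e_i}y$. These are known, because $T_{e_j}y$ and $T_{e_i}y$ are known elements of $W$. So $e_ie_j$ is known modulo $K_Y$ and costs at most $b-k$ parameters. The total is at most
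$$d^2b-k(d-k)^2+6\eta n^3+O(n^{8/3}).$$
Here $d^2b\le\frac4{27}n^3$ and $d-k\ge0.65n$. So the total is less than $(\frac4{27}-0.003)n^3$, and we may put these algebras into $\cN_n$.
\end{proof}

\subsection{The proof of the main theorem.}
Call a subset of $\VV_n$ {\it thin} if its dimension is at most $f(n)-n^2/5$.

\begin{Prop}\label{structure}
Outside a thin set, every $A\in\VV_n$ is isomorphic to some $A(\sigma,\mu)$ with $\sigma$ admissible and $|\dim K-n/3|\le5\eta n$.
\end{Prop}

\begin{proof}
We may assume that $A\notin\cN_n$. If $l=r=0$, then Lemma \ref{defect} and \eqref{growth} show that $\df A=0$ outside a thin set, and we take $\sigma=0$ and $K=A^2$. So assume that the ideal $N=\ker l\cap\ker r$ has codimension $t\in\{1,2\}$. Let $x_1,\dots,x_t$ be any basis of a complement of $N$.

\smallskip
{\it Step 1: $N$ has bounded defect.}
Given the algebra $N$, the algebra $A$ costs at most $4n^2+O(n)$ parameters. So we may assume that $N\notin\cN_{n-t}$. For $y\in N$ the operators $L_y$ and $R_y$ have rank at most $0.34n$. Hence the forms attached to $N$ by Proposition \ref{large} are zero. By part (iii) of that proposition,
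$$|\dim N^2-n/3|\le5\eta n,\qquad \df N\le(n-t)/100.$$
By Lemma \ref{defect}, the algebras $A$ with $\df N\ge12$ form a set of dimension at most $f(n-13)+4n^2+O(n)$, which is thin. So we may assume that $K=N^2\cap\Ann N$ has codimension at most $11$ in $N^2$.

\smallskip
{\it Step 2: the cost of extending $N$ to $A$.}
Apply Lemma \ref{span} to $N$ to obtain a subspace $U'\subset N$ of dimension $m-t$. Let $Q$ correspond to $U=U'+\langle x_1,\dots,x_t\rangle$ in Proposition \ref{large}(ii). Then $Q\supset U'N+NU'$. Hence $Q'=Q+N^2$ satisfies
$$\dim Q'/K\le\dim Q+2n^{2/3}-\dim K\le9\eta n.$$
The $2t$ operators $L_{x_i}-l(x_i)$ and $R_{x_i}-r(x_i)$ map $N$ into $Q'$.

Given $N$, the subspace $Q'\supset K$ costs at most $9\eta n^2$ parameters, and so does each of the $2t$ induced maps $N\to Q'/K$. Since $K$ annihilates $N$, these maps and the numbers $l(x_i),r(x_i)$ determine $L_{x_i}$ and $R_{x_i}$ on $N^2$ by (C1). To determine one operator on all of $N$ we then need at most
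$$\dim(N/N^2)\cdot\dim K\le\big(\tfrac29+6\eta\big)n^2$$
parameters. The products $x_ix_j$ cost $O(n)$. Altogether, given $N$, the algebra $A$ costs at most
\begin{equation}\label{cost}
\big(\tfrac{4t}9+70\eta\big)n^2=f(n)-f(n-t)+0.007n^2+O(n)
\end{equation}
parameters. So we may exclude any set of algebras $N$ of dimension at most $f(n-t)-0.21n^2$.

\smallskip
{\it Step 3: conditions of general position.}
Call a subspace $V$ {\it large} if $K\subset V\subset N$ and $\dim N/V\le18\eta n$. We may assume the following.
\begin{enumerate}
\item[(G1)] $K=N^2$.
\item[(G2)] If $V$ is large, $\zeta,\zeta'\in K^*$, and $\zeta(ab)+\zeta'(ba)=0$ for all $a,b\in V$, then $\zeta=\zeta'=0$.
\item[(G3)] If $V$ is large, $v\in N$ and $vV=0$, then $v\in K$.
\item[(G4)] There is no $s\in A\setminus N$ such that $L_s$ is scalar on $N$.
\end{enumerate}
For (G1) use Lemma \ref{defect} and \eqref{growth}. Under (G1), the algebra $N$ is given by $K$ and a bilinear map $N/K\times N/K\to K$. These data have at most $f(n-t)$ parameters.

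A large subspace $V$ costs at most $18\eta n^2$ parameters, and $e=\dim V/K\ge0.664n$. The choice of $\zeta,\zeta'$ or of $v$ costs $O(n)$. A failure of (G2) imposes at least $e(e-1)/2$ independent linear conditions on the bilinear map, one for each pair of basis vectors of $V/K$. A failure of (G3) imposes $e\dim K$ such conditions. Both numbers are at least $0.22n^2$, so Step 2 applies.

If (G4) fails, take $x_1=s$ in Step 2. Then one of the $2t$ operators costs only one parameter, which lowers \eqref{cost} by $\frac29n^2$. This gives a thin set too.

\smallskip
{\it Step 4: $A$ acts on $K$ by scalars.}
By (C1), $K=N^2$ is an ideal of $A$. Fix $x\in A$ and put
$$V=\{a\in N\mid xa-l(x)a\in K,\ \ ax-r(x)a\in K\}.$$
This subspace depends only on $x$ modulo $N$, so it is large by Step 2. By (C1) there are numbers $\alpha,\beta$ such that $(ab)x=\alpha\,ab+\beta\,ba$ for all $a,b\in V$. For $\zeta\in K^*$, apply (G2) to the forms $\zeta R_x-\alpha\zeta$ and $-\beta\zeta$. It follows that $R_x$ acts on $K$ by a scalar $r'(x)$. In the same way $L_x$ acts on $K$ by a scalar $l'(x)$. The linear forms $l'$ and $r'$ vanish on $N$.

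\smallskip
{\it Step 5: $\delta(a,b)=ab-r(b)a-l(a)b$ lies in $K$ for all $a,b\in A$.}
Keep $x$ and $V$ as in Step 4. By (C1) and Step 4, there are numbers $\alpha,\beta$ such that
$$(ax)b=\alpha\,ab+\beta\,ba\qquad\text{for all }a\in N,\ b\in V.$$
For $a\in V$ the left side equals $r(x)ab$. So $\alpha=r(x)$ and $\beta=0$ by (G2). Therefore $(ax-r(x)a)V=0$ for all $a\in N$, and (G3) gives $\delta(a,x)\in K$. The same argument for $(xa)b$ gives $\delta(x,a)\in K$. Thus the claim holds when one of the arguments lies in $N$.

Now let $a,a'\in A$ and $b\in N$. Expanding (C1) by means of what has been proved, we get
$$(aa')b=\gamma(a,a')b+\omega_1(a')\delta(a,b)+\omega_2(a')\delta(b,a)+\omega_3(a)\delta(a',b)+\omega_4(a)\delta(b,a'),$$
where $\gamma$ is a bilinear form on $A/N$ and the $\omega_i$ are linear forms on $A/N$. If $a\in N$, the left side is $r(a')ab$. So $\omega_1=r$ and $\omega_2=0$ by (G2). Taking $a'\in N$, we obtain $\omega_3=l$ and $\omega_4=0$ in the same way. Hence, for arbitrary $a,a'$, the element $s=\delta(a,a')$ satisfies
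$$sb=\big(\gamma(a,a')-l(a)r(a')-l(a)l(a')\big)\,b\qquad\text{for all }b\in N.$$
By (G4) we have $s\in N$. Then $sN\subset K$, so the scalar above is zero. Now (G3) gives $s\in K$.

\smallskip
Let $C$ be a complement of $K$. Steps 4 and 5 show that $A=A(\sigma,\mu)$, where $\sigma=(l,r,l',r')$ and $\mu$ is the restriction of $\delta$. Condition (G2) for $V=N$ implies condition (b) of Lemma \ref{twist}. So $\sigma$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{structure}, $\VV_n$ is the union of a thin set and the sets $\cX_d$ with $|d-2n/3|\le5\eta n$. This proves (b). By Lemma \ref{twist}, these sets have dimension $\varphi_n(d)+\tau(d)$, and $0\le\tau(d+1)-\tau(d)\le2$. So (a) follows from \eqref{step}.

If $\tau=0$, then only the zero twist is admissible, and each $\cX_d$ is irreducible and consists of two-step nilpotent algebras. If $\tau\ne0$, then a general algebra in a component of maximal dimension has $(l,r)\ne0$. So one of its multiplication operators has a nonzero eigenvalue. This proves (c).
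\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
Condition (C2) is clear, and Table 1 gives (C1). In $A(\sigma,\mu)$ we have, for $a,b,c\in C$,
\begin{align*}
(ab)c={}&r(b)r(c)a+l(a)r(c)b+l(a)\big(l(b)+r(b)\big)c\\
&+r'(c)\mu(a,b)+r(b)\mu(a,c)+l(a)\mu(b,c),\\
a(bc)={}&\big(l(b)+r(b)\big)r(c)a+l(a)r(c)b+l(a)l(b)c\\
&+r(c)\mu(a,b)+l(b)\mu(a,c)+l'(a)\mu(b,c).
\end{align*}
Hence the associator $(a,b,c)=(ab)c-a(bc)$ equals
$$l(a)r(b)c-l(b)r(c)a+(r'-r)(c)\mu(a,b)+(r-l)(b)\mu(a,c)+(l-l')(a)\mu(b,c).$$
By Lemma \ref{twist}(c) we may compare coefficients in each identity.
\begin{itemize}
\item For Leibniz algebras, the coefficients of $\mu(c,b)$, $\mu(a,c)$ and $\mu(a,b)$ give $l=0$, $r'=r$ and $r'=2r$. So $\sigma=0$.
\item For bicommutative algebras, the coefficient of $\mu(b,c)$ in the first identity gives $l=0$. The coefficient of $\mu(a,b)$ in the second gives $r=0$.
\item For alternative and assosymmetric algebras, the coefficient of $\mu(b,c)$ in $(a,b,c)=\varepsilon(a,c,b)$ gives $l'=l$. The coefficients of $\mu(a,c)$ and $a$ in $(a,b,c)=\varepsilon(b,a,c)$ then give $r=l$ and $l(b)r(c)=0$. So $\sigma=0$. This also covers associative algebras.
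\item For Novikov algebras, the first identity gives $l=0$ and $r'=r$, and the second gives $l'=-r$. Conversely, for $\sigma=(0,r,-r,r)$ the formulas above show that both identities hold on $C$. For $w\in K$ we have
$$(wa)b=r(a)r(b)w,\qquad (aw)b=(ab)w=-r(a)r(b)w,$$
$$(a,b,w)=-2r(a)r(b)w,\qquad (a,w,b)=(w,a,b)=0.$$
So all these twists are admissible, and $\tau(d)=d$.\qedhere
\end{itemize}
\end{proof}

\subsection{Leibniz algebras.}

\begin{Lem}\label{noscalar}
The algebras in $\Leib_n\setminus\cN_n$ with $(l,r)\ne0$ form a set of dimension at most $n^3/10$.
\end{Lem}

\begin{proof}
Choose an $m$-dimensional $U$ with $\dim U^2=p$ that contains an element $y$ with $(l(y),r(y))\ne0$. Let $Q$ be as in Proposition \ref{large}(ii). Take the data of Lemma \ref{blocks}, for a basis containing a basis of a complement of $U^2$ in $Q$. With at most $4\eta n^3$ further parameters, specify all products with a factor in $Q$. Then specify the products $v_iv_j$ with $i\le j$. We claim that these data determine the multiplication.

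If $l(y)\ne0$, put $q_a=ya-l(y)a\in Q$. The identity $y(ab)=(ya)b-(yb)a$ becomes
$$l(y)(ab-ba)=y(ab)-q_ab+q_ba,$$
so $ab$ determines $ba$. If $l(y)=0$, the identity $a(yb+by)=0$ gives $r(y)ab=-aq$, where $q=yb+by-r(y)b\in Q$. This proves the claim. The number of parameters is at most $\frac12p(n-p)^2+4\eta n^3+O(n^{8/3})<n^3/10$.
\end{proof}

\begin{Lem}\label{one}
Every Leibniz algebra $A$ of defect $1$ lies in $\cT_d$, $\cY_d$ or $\cY_d'$, where $d=\dim A/A^2$.
\end{Lem}

\begin{proof}
Write $A^2=K\oplus\CC w$, where $K=A^2\cap\Ann A$. Define a linear form $\alpha$ by $wa\equiv\alpha(a)w$ modulo $K$.

Suppose that $\alpha(x)=1$ for some $x$. The derivation $R_x$ has the simple eigenvalue $1$, and its other eigenvalues are zero. We may assume that $wx=w$. Let $H$ be the generalized kernel of $R_x$. Eigenvalues of a derivation add under multiplication, so
$$H^2\subset H\cap A^2=K,\qquad ww=0,\qquad wh=\alpha(h)w,\qquad hw=\beta(h)w\quad(h\in H)$$
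for some linear form $\beta$. The identity $h(h'w+wh')=0$ gives $\beta=0$ or $\beta=-\alpha$. So $A$ lies in $\cY_d$ or $\cY_d'$.

Now let $\alpha=0$. The identity $a(bc)=(ab)c-(ac)b$ gives $AA^2\subset K$ and $ww=0$. For $a,b$ in a complement $C$ of $A^2$, write
$$ab=q(a,b)w+\mu(a,b),\qquad wa=\rho(a),\qquad aw=\lambda(a),$$
where $\mu,\rho,\lambda$ take values in $K$ and $q\ne0$. The Leibniz identity is equivalent to
\begin{equation}\label{core}
q(b,c)\lambda(a)=q(a,b)\rho(c)-q(a,c)\rho(b).
\end{equation}
In particular $\rho\ne0$, since otherwise $w\in\Ann A$.

If $q$ is alternating, then setting $a=b$ in \eqref{core} gives $\lambda=-\rho$. Now \eqref{core} says that $q\wedge\rho=0$. This means that $q$ has rank $2$ and $\rho$ vanishes on its radical. So $A\in\cT_d$.

If $q$ is not alternating, then setting $b=c$ gives $\lambda=0$. Now \eqref{core} gives $q(a,b)=\chi(a)\theta(b)$ and $\rho(a)=\theta(a)k$ for nonzero forms $\chi,\theta$ and some $k\in K$. Change the product $wa$ to $\theta(a)(k+tw)$, where $t\in\CC$. The new multiplication satisfies $a(bc)=0$ and $(ab)c=(ac)b$, so it is Leibniz. For general $t$ it has the same square, the same $K$, and $\alpha=t\theta\ne0$, $\beta=0$. So it lies in $\cY_d$, and hence so does $A$.
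\end{proof}

\begin{proof}[Proof of Theorem \ref{leib}]
We first check Table 2. All its algebras are Leibniz: for $\cT_d$ this follows from \eqref{core}, and for the other types it is immediate. Each set is the closure of the image of an irreducible parameter space. The dimension of $\cX_d$ is given by Lemma \ref{twist}. For the other types put $z=n-1-d$.

For $\cT_d$, the flag $K\subset K+\CC w$ has $dz+d+z$ parameters. The maps $q$, $\rho$ and $\mu$ have $2d-3$, $2z$ and $d^2z$ parameters. The total is $d(d+1)z+3n-6$.

For $\cY_d$ and $\cY_d'$, the pair consisting of $H=C\oplus K$ and $\CC w$ has $2n-2$ parameters. The data $K\subset H$, $\alpha$ and $\mu$ have $dz$, $d$ and $d^2z$ parameters. The total is $d(d+1)z+d+2n-2$.

These totals can exceed $f(n-2)$ only if $d=2n/3+O(\sqrt n)$, and we assume this from now on. Then a general algebra of each of these three types has $\Ann A=K$ and $A^2=K+\CC w$. So the count for $\cT_d$ is exact. In the other two cases $\CC w=A^2A$ is also determined. The subalgebra $H$ can be replaced only by $\{h+\xi(h)w\}$, where $\xi\in(H/K)^*$ and $\xi(h)\alpha(h')+\beta(h)\xi(h')=0$ for all $h,h'$. This means $\xi=0$ for $\cY_d$, where $\beta=0$, and $\xi\in\CC\alpha$ for $\cY_d'$, where $\beta=-\alpha$. This gives the dimensions in Table 2.

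By Proposition \ref{large} and Lemmas \ref{noscalar} and \ref{defect}, the algebras of defect at least $2$ form a set of dimension at most $f(n-2)+48n$. By Lemma \ref{one}, every component of greater dimension is one of the sets in Table 2. It remains to show that there are no inclusions between the sets under consideration.

In passing to a closure, $\dim A^2$ can only drop and $\dim\Ann A$ can only grow. The general values of these two numbers are $(n-d,n-d)$ on $\cX_d$ and $(n-d,n-d-1)$ on the other three sets. Also, $\cX_d$ contains only two-step nilpotent algebras. This leaves the following cases.
\begin{itemize}
\item Neither $\cX_d$ nor $\cX_{d+1}$ lies in $\cT_d$, $\cY_d$ or $\cY_d'$. Indeed, their dimensions exceed $d(d+1)z$ by $d(d+1)$ and $2(d+1)z$, and both numbers are of order $n^2$.
\item We have $\dim\cT_d>\dim\cY_d>\dim\cY_d'$, since $z>3$. So only inclusions in the opposite direction remain to be excluded.
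\item Neither $\cY_d$ nor $\cY_d'$ lies in $\cT_d$, since $\cT_d$ consists of nilpotent algebras.
\item The set $\cY_d'$ does not lie in $\cY_d$. Indeed, the space $\{a\mid Aa=0\}$ has dimension at least $z+1$ on $\cY_d$, and dimension $z$ for a general algebra in $\cY_d'$.
\end{itemize}
Finally, the non-nilpotent algebras form an open set. So its dimension is $\max_d\dim\cY_d$. By \eqref{step}, this maximum is attained at $d=d_{n-1}=\lfloor(2n-1)/3\rfloor$.
\end{proof}

\section{Appendix: Tables}

\noindent Table 1. {\it Varieties satisfying {\rm(C1)} and {\rm(C2)}.} Here $(a,b,c)=(ab)c-a(bc)$. The sign $\varepsilon$ is $-1$ for alternative and $1$ for assosymmetric algebras. Associative algebras satisfy the identities for both signs.

{\footnotesize
$$\begin{array}{|l|l|l|l|c|}
\hline
\text{Variety}&\text{Identities}&(ab)c&c(ab)&\tau(d)\\
\hline\hline
\text{Leibniz}&(ab)c=(ac)b+a(bc)&(ac)b+a(bc)&(ca)b-(cb)a&0\\
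\hline
\text{bicommutative}&(ab)c=(ac)b,&(ac)b&a(cb)&0\\
&a(bc)=b(ac)&&&\\
\hline
\text{alternative,}&(a,b,c)=\varepsilon(a,c,b),&a(bc)+\varepsilon(a,c,b)&(ca)b-\varepsilon(a,c,b)&0\\
\text{assosymmetric}&(a,b,c)=\varepsilon(b,a,c)&&&\\
\hline
\text{Novikov}&(ab)c=(ac)b,&(ac)b&(ca)b-(a,c,b)&d\\
&(a,b,c)=(b,a,c)&&&\\
\hline
\end{array}$$}

\medskip
\noindent Table 2. {\it The largest components of $\Leib_n$.} Each set is the closure of the set of algebras with the given multiplication. Here $\dim C=d$ and $a,b\in C$. The bilinear map $\mu\colon C\times C\to K$ and the form $\alpha\in C^*$ are arbitrary, $q$ is an alternating form of rank $2$ on $C$, and $\rho\colon C\to K$ is a linear map vanishing on the radical of $q$. Omitted products are zero. The dimensions are given for $d=2n/3+O(\sqrt n)$.

{\footnotesize
$$\begin{array}{|l|l|l|l|}
\hline
\text{Set}&\text{Space}&\text{Multiplication}&\text{Dimension}\\
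\hline\hline
\cX_d&C\oplus K&ab=\mu(a,b)&\varphi_n(d)\\
\hline
\cT_d&C\oplus\CC w\oplus K&ab=q(a,b)w+\mu(a,b),\quad wa=-aw=\rho(a)&\varphi_{n-1}(d)+3n-6\\
\hline
\cY_d&C\oplus\CC w\oplus K&ab=\mu(a,b),\quad wa=\alpha(a)w&\varphi_{n-1}(d)+d+2n-2\\
\hline
\cY_d'&C\oplus\CC w\oplus K&ab=\mu(a,b),\quad wa=-aw=\alpha(a)w&\varphi_{n-1}(d)+d+2n-3\\
\hline
\end{array}$$}

\end{document}
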